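\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,enumitem,hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Soc}{Soc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{convention*}{Convention}

\title[Diagonals of indecomposable solutions]{The diagonals of indecomposable involutive solutions to the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

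\begin{abstract}
We study which permutations occur as diagonals of finite, indecomposable, involutive, non-degenerate set-theoretic solutions to the Yang--Baxter equation. First, we show that the part of the diagonal whose order is coprime to the size of the solution has the cycle type of an automorphism of an abelian group. We also prove that a diagonal which is a single cycle of prime-power length has no fixed points, with one exception in size $4$. This answers two questions of Ram\'irez and Vendramin.

We then prove a converse in prime-power size. Let $\tau$ be a permutation of $p^v$ points such that, with every cycle length $\ell$ prime to $p$, also $p\ell$ is a cycle length. Then a disjoint union of copies of $\tau$ is the diagonal of an indecomposable solution of $p$-power size if and only if the $p'$-part of $\tau$ is conjugate to a linear map of $\F_p^v$. Without any hypothesis on $\tau$, the same condition decides whether $\tau$ can be approximated by such diagonals.
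\end{abstract}

\maketitle

\section*{Introduction}

A \emph{set-theoretic solution to the Yang--Baxter equation} is a set $X$ with a bijection $r: X^2 \to X^2$ such that
\[
(\id_X \times r)(r \times \id_X)(\id_X \times r)=(r \times \id_X)(\id_X \times r)(r \times \id_X).
\]
Their study was proposed by Drinfeld \cite{Dr}. Write $r(x,y) = (\lambda_x(y),\rho_y(x))$. By a \emph{solution}, we mean one where $X$ is finite, $r^2 = \id$, and all $\lambda_x,\rho_x$ are bijective. The algebraic theory of these solutions goes back to Etingof, Schedler and Soloviev \cite{ESS} and to Gateva-Ivanova and Van den Bergh \cite{GIVdB}. Its main tools are Rump's cycle sets and braces \cite{Ru05,Ru07}.

The building blocks of the theory are the \emph{indecomposable} solutions, those for which the maps $\lambda_x$ generate a transitive group. Surprisingly, decomposability can often be read off from the cycle type of a single permutation, the \emph{diagonal} $T: x \mapsto \lambda_x^{-1}(x)$. For an indecomposable solution of size $n > 1$, the following is known.

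\begin{enumerate}
\item $T \neq \id$. This was conjectured by Gateva-Ivanova and proved by Rump \cite{Ru05}.
\item $T$ is not an $(n-1)$-cycle, by Ram\'irez and Vendramin \cite{RV}.
\item More generally, the order of $T$ is not coprime to $n$, by Camp-Mora and Sastriques \cite{CMS}.
\item There are further restrictions if $n$ is a product of two primes or if $T$ has three cycles. They were found by Lebed, Ram\'irez and Vendramin \cite{LRV} with their \emph{cabling} method.
\item If $T$ is a cycle of prime length $p$, and the permutation group is nilpotent or $n$ is a prime power, then $n = p$ or $(p,n) = (2,4)$, by Castelli and Kanrar \cite{CK}.
\end{enumerate}

All of these are partial answers to one question: \emph{which permutations are diagonals of indecomposable solutions?} They give necessary conditions and leave open how many more such conditions there are.

Our starting point is Dietzel's \emph{endocabling} \cite{Di}, which places $T$ in an abelian group of diagonals. In \cite{Di}, these diagonals are computed when they come from the center of the permutation group, and \cite[Problem 6.1]{Di} asks for control over the others. We describe all of them as translations on the orbit space of a free affine action.

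Call a permutation \emph{linear} if it has the cycle type of an automorphism of a product of elementary abelian groups. Our first result is that \emph{the part of $T$ of order coprime to $n$ is always linear} (Theorem \ref{thm:linear}). In particular, its number of fixed points divides $n$. The same argument shows that different primes occur almost independently in the cycle lengths of $T$ (Section \ref{sec:translations}).

We then apply this description to diagonals with only one nontrivial cycle. We prove that \emph{if $T$ is a cycle of prime-power length $k$, then $n = k$ or $(k,n) = (2,4)$} (Theorem \ref{thm:cycle}). This removes the additional hypotheses from (5). It also settles the questions from \cite{RV} whether $T$ can be a transposition or a $3$-cycle in sizes $n>4$ (Section \ref{sec:cycles}).

Our main result goes in the opposite direction (Section \ref{sec:converse}). It says that, in prime-power size, \emph{linearity is the only restriction on the distribution of cycle lengths}, in the following sense. Let $\tau$ be a permutation of $p^v$ points whose $p'$-part is linear. Suppose that $p\ell$ is a cycle length of $\tau$ whenever $\ell$ is a cycle length prime to $p$. Then a disjoint union of copies of $\tau$ is the diagonal of an indecomposable solution of $p$-power size (Theorem \ref{thm:main}). Without the assumption on cycle lengths, $\tau$ is still a limit of such diagonals (Corollary \ref{cor:limit}). Some assumption is needed for the exact statement, because of (1), and passing to copies is needed as well, because of (5). As a special case, no proportion of fixed points below $1$ forces decomposability, whereas the computations in \cite{RV} suggested the threshold $1/2$.

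For sizes that are not prime powers, we obtain a converse only for the coprime part of $T$. What remains open is collected in Section \ref{sec:problems}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Group-theoretic notation}

We write $\Z_m = \Z/m\Z$. The set of prime divisors of $n$ is $\pi(n)$, and $\pi'$ is the complement of a set of primes $\pi$. Let $\tau$ be a permutation of a finite set.

\begin{enumerate}
\item We write $\tau = \tau_{\pi}\tau_{\pi'}$ for its factorization into commuting $\pi$- and $\pi'$-elements.
\item The disjoint union of $m$ copies of $\tau$ is denoted by $m\tau$.
\item $\delta_{\tau}(\ell)$ is the proportion of points that lie on cycles of length $\ell$.
\item $\tau$ is \emph{linear} if it has the cycle type of an automorphism of a finite abelian group of squarefree exponent. In that case, the number of fixed points divides the number of points.
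\end{enumerate}

We need the following facts on coprime action \cite[Section 3E]{Is}. Let a cyclic group $\gen{\gamma}$ act on a finite group $K$ of coprime order. Then $K$ has a $\gamma$-invariant Sylow $p$-subgroup, and each of these meets $C_K(\gamma)$ in a Sylow $p$-subgroup of $C_K(\gamma)$. For a $\gamma$-invariant normal subgroup $N$, we have $|C_K(\gamma)| = |C_N(\gamma)|\,|C_{K/N}(\gamma)|$. Finally, if $K \rtimes \gen{\gamma}$ acts on a set on which $K$ is transitive, then $\gamma$ has a fixed point (Glauberman's lemma).

\subsection{Braces}

For this subsection and the next, we refer to \cite{Ru05,Ru07,CJO}. A \emph{brace} is a set $B$ with an abelian group structure $B^+$ and a group structure $B^{\circ}$ such that the maps $\lambda_g(b) = g \circ b - g$ are additive. They then define an action of $B^{\circ}$ on $B^+$. Its kernel is the \emph{socle} $\Soc(B)$, on which $+$ and $\circ$ agree.

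A \emph{left ideal} is a $\lambda$-invariant subgroup $L \leq B^+$. It is a subgroup of $B^{\circ}$, and $b \circ L = b + L$ for all $b\in B$. A left ideal inside the socle is an ideal, so the quotient by it is a brace. If a brace $D$ acts on $B$ by automorphisms, the \emph{semidirect product} $B \rtimes D$ is the brace with groups $B^+ \oplus D^+$ and $B^{\circ} \rtimes D^{\circ}$. Abelian groups are regarded as braces with $\circ = +$.

Let $B$ be finite. The Hall $\pi$-subgroups $B_{\pi}$ of $B^+$ are left ideals, so $B^{\circ}$ is solvable. The identities $g \circ e = g + \lambda_g(e)$ and $g + e = g \circ \lambda_g^{-1}(e)$ show that
\begin{equation} \label{eq:generation}
\gen{E}_{\circ} = \gen{E}_+ \quad \text{for every $\lambda$-invariant subset } E \subseteq B.
\end{equation}

\subsection{Cycle sets}

A \emph{cycle set} is a set $X$ with an operation $\ast$ such that all maps $\sigma_x: y \mapsto x \ast y$ are bijective and
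\begin{equation} \label{eq:cycloid}
(x \ast y) \ast (x \ast z) = (y \ast x) \ast (y \ast z).
\end{equation}

\begin{convention*}
All cycle sets in this article are finite. Braces may be infinite.
\end{convention*}

Cycle sets correspond to solutions via $\lambda_x = \sigma_x^{-1}$, and the diagonal is $T(x) = x \ast x$.

The \emph{structure brace} $\Gamma(X)$ has additive group $\Z^X$. Its multiplicative group is generated by $X$, subject to the relations $x \circ (x \ast y) = y \circ (y \ast x)$. The $\lambda$-action permutes the basis $X$, with $x$ acting as $\lambda_x$. The \emph{permutation brace} is $\G(X) = \Gamma(X)/\Soc(\Gamma(X))$. Its multiplicative group is $\gen{\sigma_x : x \in X}$, and $X$ is \emph{indecomposable} if this group is transitive. In $\Gamma(X)$, we have
\begin{equation} \label{eq:multiple}
mx = x \circ T(x) \circ \dots \circ T^{m-1}(x) \qquad (m \geq 0).
\end{equation}

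A \emph{character} of $X$ is a map $f$ from $X$ to an abelian group such that
\begin{equation} \label{eq:character}
f(x) + f(x \ast y) = f(y) + f(y \ast x).
\end{equation}
It extends to a homomorphism on $\Gamma(X)^{\circ}$, which we also call $f$.

\section{Diagonals as translations} \label{sec:translations}

The goal of this section is the following theorem.

\begin{thm} \label{thm:linear}
Let $X$ be an indecomposable cycle set of size $n$, and let $\pi = \pi(n)$. Then $T_{\pi'}$ is linear. In particular, the number of points on those cycles of $T$ whose length is a $\pi$-number divides $n$.
\end{thm}

For example, a cycle set of size $16$ whose diagonal has type $(6,4,4,2)$ is decomposable, as $10 \nmid 16$.

We use a slight extension of the intertwiners of \cite[Remark 2.21]{Di}.

\begin{defn}
Let $B$ be a brace and $X$ a finite $B^{\circ}$-set. An \emph{intertwiner} is a map $\Phi: X \to B$ with $\Phi(g \cdot x) = \lambda_g(\Phi(x))$ for all $g \in B$, $x \in X$. We write $X_{\Phi}$ for the set $X$ with the operation $x \ast y = \Phi(x)^{-1} \cdot y$.
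\end{defn}

Since $\Phi(x) \circ \Phi(x \ast y) = \Phi(x) + \Phi(y)$, this is a cycle set. It is essentially the construction of Bachiller, Ced\'o and Jespers \cite{BCJ}. The additive extension of $\Phi$ is a brace homomorphism $\Gamma(X_{\Phi}) \to B$, through which $\Gamma(X_{\Phi})$ acts on $X$. We denote the diagonal of $X_{\Phi}$ by $T_{\Phi}$.

Every cycle set has this form, with $B = \G(X)$ and $\Phi(x) = \lambda_x$. Its endocablings are obtained by composing $\Phi$ with an endomorphism of the $B^{\circ}$-module $B^+$.

\begin{pro} \label{pro:translation}
Let a finite brace $B$ act transitively on $X$. Let $H$ be the stabilizer of $x_0 \in X$, and define $\rho: B \to X$ by $\rho(b) = b^{-1} \cdot x_0$. Let $\Phi$ be an intertwiner.
\begin{enumerate}[label=\alph*)]
\item The fibres of $\rho$ are the orbits of the free affine action $h \circ b = h + \lambda_h(b)$ of $H$ on $B^+$.
\item $T_{\Phi}(\rho(b)) = \rho(b + \Phi(x_0))$ for all $b \in B$.
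\item For a left ideal $L$, the $L$-orbit of $\rho(b)$ is $\rho(b + L)$. Hence $T_{\Phi}$ permutes the $L$-orbits.
\item If $R \subseteq X$ is $B_{\pi}$-invariant and $R' \subseteq X$ is $B_{\pi'}$-invariant, then $|R \cap R'|\,|X| = |R|\,|R'|$.
\end{enumerate}
\end{pro}

\begin{proof}
Part a) is clear. Part b) follows from
\[
b + \Phi(x_0) = b \circ \lambda_b^{-1}(\Phi(x_0)) = b \circ \Phi(\rho(b)),
\]
and c) from $b + L = b \circ L$. By c), the sets $\rho^{-1}(R)$ and $\rho^{-1}(R')$ are unions of additive cosets of $B_{\pi}$ and $B_{\pi'}$, respectively. They are therefore independent events in $B^+ = B_{\pi} \oplus B_{\pi'}$. As all fibres of $\rho$ have the same size, this gives d).
\end{proof}

Part b) explains Dietzel's formula $T_{\Phi + \Psi} = T_{\Phi}T_{\Psi}$. In particular, if $X$ is an indecomposable cycle set and $\Phi(x)$ is the component of $\lambda_x$ in $\G(X)_{\pi}$, then $T_{\Phi} = T_{\pi}$.

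\begin{lem} \label{lem:affine}
Let $L$ be a finite abelian group, and let $K$ be a group of affine permutations acting freely on $L$. Let $\beta$ be an affine permutation that normalizes $K$ and has order coprime to $|L|$. Then $\beta$ induces a linear permutation of the set of $K$-orbits.
\end{lem}

\begin{proof}
Averaging over an orbit of $\beta$ gives a fixed point, which we take as the origin. Note that $|K|$ divides $|L|$. Let $\gamma \in \gen{\beta}$. By Glauberman's lemma, each $\gamma$-invariant $K$-orbit contains a fixed point of $\gamma$. By freeness, it contains exactly $|C_K(\gamma)|$ of them. So $\gamma$ fixes $|C_L(\gamma)|/|C_K(\gamma)|$ orbits.

For each prime $p$, choose a $\beta$-invariant Sylow $p$-subgroup $K_p$ of $K$. It acts affinely on both factors of $L = L_p \times L_{p'}$. It has a fixed point on the second factor, so it acts freely on the first. Put $L_p^0 = L_p$, and let $L_p^{i+1}$ be generated by $pL_p^i$ and all $(k' - 1)L_p^i$, where $k'$ is the linear part of $k \in K_p$. This $\beta$-invariant series reaches $0$, since $K_p$ is a $p$-group.

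For the action on $L_p$, let $K_p^i = \{k \in K_p : k(0) \in L_p^i\}$. These subgroups reach $1$, by freeness. The map $k \mapsto k(0)$ induces a $\beta$-equivariant injective homomorphism
\[
K_p^i/K_p^{i+1} \longrightarrow L_p^i/L_p^{i+1}.
\]
Let $V$ be the direct sum of the cokernels, over all $p$ and $i$. By the facts on coprime action,
\[
|C_V(\gamma)| = \prod_p \frac{|C_{L_p}(\gamma)|}{|C_{K_p}(\gamma)|} = \frac{|C_L(\gamma)|}{|C_K(\gamma)|} \qquad (\gamma \in \gen{\beta}).
\]
The numbers of fixed points of all powers of a permutation determine its cycle type, so the lemma follows.
\end{proof}

\begin{pro} \label{pro:orbitwise}
Let a finite brace $B$ act transitively on $X$, let $\pi$ be any set of primes, and let $\Phi$ be an intertwiner with values in $B_{\pi'}$. If $O$ is a $B_{\pi}$-orbit with $T_{\Phi}(O) = O$, then the restriction of $T_{\Phi}$ to $O$ is linear.
\end{pro}

\begin{proof}
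Use Proposition \ref{pro:translation} with $x_0 \in O$. Put $L = B_{\pi}$, $K = H \cap L$ and $a = \Phi(x_0)$. Then $\rho$ identifies $O$ with the set of $K$-orbits on $L$.

We have $\lambda_h(a) = a$ for $h \in H$. So $H' = H \cap (\gen{a}_+ + L)$ is a subgroup of $H$, and taking the additive $\pi'$-component is a homomorphism $H' \to \gen{a}_+$ with kernel $K$. As $\rho(a) = T_{\Phi}(x_0) \in \rho(L)$, some $h \in H'$ is mapped to $a$. Replacing $h$ by a power, we may assume that $h$ is a $\pi'$-element of $B^{\circ}$.

Consider $\beta(b) = h^{-1} \circ (b + a) = h^{-1} + a + \lambda_h^{-1}(b)$. This affine map preserves $L$, because $h^{-1} \in -a + L$. It is the product of two commuting $\pi'$-elements that normalize $K$, namely multiplication by $h^{-1}$ and translation by $a$. Finally, $\rho\beta = T_{\Phi}\rho$. Now apply Lemma \ref{lem:affine}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
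A point stabilizer in $\G(X)$ has index $n$, so the Hall subgroup $\G(X)_{\pi}$ is transitive. Apply Proposition \ref{pro:orbitwise} with $O = X$, where $\Phi(x)$ is the $\pi'$-component of $\lambda_x$.
\end{proof}

Proposition \ref{pro:orbitwise} also gives a restriction that, like Rump's theorem, does not involve the size of $X$.

\begin{cor} \label{cor:independence}
Let $X$ be an indecomposable cycle set. Let $\mu(m)$ be the proportion of points whose $T$-cycle has length divisible by $m$. If $m,m'$ are powers of distinct primes, then $\mu(mm') \leq 4\mu(m)\mu(m')$.
\end{cor}

\begin{proof}
Let $m>1$ be a power of $p$, let $m'>1$, and put $B = \G(X)$. The points counted by $\mu(m)$ are those moved by $(T_p)^{m/p}$. This permutation has the form $T_{\Phi}$ with $\Phi(X) \subseteq B_p$. By Proposition \ref{pro:orbitwise}, it moves either none or at least half of the points of each $B_{p'}$-orbit. So these points lie in a $B_{p'}$-invariant set of density at most $2\mu(m)$. In the same way, the points counted by $\mu(m')$ lie in a $B_p$-invariant set of density at most $2\mu(m')$. Now use Proposition \ref{pro:translation}d).
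\end{proof}

\section{Cycle sets whose diagonal is a cycle of prime-power length} \label{sec:cycles}

\begin{thm} \label{thm:cycle}
Let $X$ be an indecomposable cycle set of size $n$ whose diagonal is a $k$-cycle, where $k > 1$ is a prime power. Then $n = k$ or $(k,n) = (2,4)$.
\end{thm}

The exceptional case occurs for exactly one cycle set \cite{RV,CK}. As in \cite{LRV,CK}, we combine cabling with a system of blocks. The cabled cycle set may be decomposable, so the main step has to be carried out without assuming transitivity.

\begin{lem} \label{lem:support}
Let $X$ be a cycle set such that $\G(X)$ is a $p$-group. Suppose that $T$ is a $k$-cycle with support $S$, where $k>1$ is a power of $p$. Suppose further that there are maps $c,f: X \to \Z_p$ with $f \neq 0$ and
\[
c(x \ast y) = c(y) - f(x) \qquad (x,y \in X).
\]
Then $S$ is $\G(X)$-invariant, or $k = 2$ and $S$ lies in a $\G(X)$-orbit of size $4$.
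\end{lem}

\begin{proof}
By \eqref{eq:cycloid}, $f$ is a character. Since $f(x) = c(x) - c(T(x))$, it vanishes outside $S$. For $Y \subseteq X$, write $Y_j = Y \cap c^{-1}(j)$. Suppose that $S$ is not invariant, so that
\[
Z = \{z \notin S : y \ast z \in S \text{ for some } y \in X\}
\]
is not empty. We call $y$ a \emph{partner} of $z \in Z$ if $y \ast z \in S$. Put $W = S \cup Z$.

\emph{Step 1: $p = 2$, and $f$ is the indicator function of $S$.} Let $y$ be a partner of $z$. Put $u = y \ast z$ and $y_t = \sigma_z^t(y)$. As $z \ast z = z$, equation \eqref{eq:cycloid} gives $(z \ast y) \ast z = T(y \ast z)$; compare \cite[Lemma 3.8]{RV}. Hence
\begin{equation} \label{eq:partners}
y_t \ast z = T^t(u), \qquad c(y_t) = c(y), \qquad f(y_t) = c(z) - c(T^t(u)).
\end{equation}
So $y_0,\dots,y_{k-1}$ are distinct, and $k - |S_{c(z)}|$ of them lie in $D = \{x \in S_{c(y)} : f(x) \neq 0\}$. Since $D \cap T(D) = \emptyset$, we get
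\[
k - |S_{c(z)}| \leq |D| \leq k/2.
\]
Suppose that $|S_j| > k/2$ for some $j$. The inequality then forces $Z = Z_j$. If $f(x) \neq 0$, it follows that $\sigma_x^{-1}(S_j) \subseteq W_{j + f(x)} = S_{j+f(x)}$, and this set is too small. Therefore $|S_{c(z)}| = |D| = k/2$. Thus $p = 2$ and $S = D \sqcup T(D)$. So $c$ alternates along the cycle of $T$, which proves the claim.

\emph{Step 2: $W$ is an orbit of size $2k$.} By \eqref{eq:partners}, every second $y_t$ lies in $S_{c(y)}$, and $|S_{c(y)}| = k/2$. So the $\sigma_z$-cycle of $y$ has length $k$. It consists of $S_{c(y)}$ and a set $E \subseteq Z_{c(y)}$ of size $k/2$, and all its points are partners of $z$.

Now $z$ is a partner of every point of $E$. By what we have just shown, so is every $s \in S_{c(z)}$. Hence $\sigma_s(E) = S_{c(y)+1}$. As $\sigma_s(s) \in S_{c(z)+1}$ and $s \notin E$, we conclude that $c(y) \neq c(z)$. So partners always have different values of $c$. Consequently, $s$ is a partner of every point of $Z_{c(y)}$, which gives $Z_{c(y)} = E$.

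For $\{a,b\} = \{0,1\}$ and $z \in Z_b$, we have now shown that $W_a$ is a cycle of $\sigma_z$ and consists of partners of $z$. Moreover,
\[
Z_b \ast Z_a = S_a, \quad Z_b \ast S_a = Z_a, \quad S_b \ast Z_a = S_b, \quad S_b \ast S_b = S_a, \quad Z_b \ast S_b = S_b.
\]
Here the fourth equation holds because $\sigma_s^{-1}(S_a) \subseteq W_b \setminus Z_b$ for $s \in S_b$. The fifth follows from \eqref{eq:character} and $s \ast z \notin S$.

For $x \in W_b$, $z \in Z_b$ and $y \in Z_a$, we obtain
\[
(x \ast y) \ast (x \ast z) = (y \ast x) \ast (y \ast z) \in W_b \ast S_b \subseteq S.
\]
So $x \ast z \in W$, and in particular $S_b \ast Z_b = Z_a$. For $s \in S_b$, it follows that
\[
(z \ast s) \ast (z \ast y) = (s \ast z) \ast (s \ast y) \in Z_a \ast S_b = Z_b,
\]
so $S_b \ast S_a = Z_b$. Hence $W \ast W = W$.

Let $x \notin W$. Then $\sigma_x(S) = S$ by \eqref{eq:character}. With $y,z$ as above, we have $y \ast x \notin W$, so $(x \ast y) \ast (x \ast z) = (y \ast x) \ast (y \ast z) \in S$. Thus $x \ast z \in W$, and $W$ is invariant. It is a single orbit, since $W_0$ and $W_1$ are cycles of maps $\sigma_z$ and are interchanged by the maps $\sigma_s$.

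\emph{Step 3: $k = 2$.} Suppose that $4 \mid k$, and replace $X$ by its indecomposable sub-cycle set $W$. Let $\iota$ be a central involution of $\G(W)$. It has no fixed points. For $z \in Z_b$, the set $W_a$ is the only $k$-cycle of $\sigma_z$, so $\iota = \sigma_z^{k/2}$ on $W_a$. Hence $\iota$ preserves $S_0$ and $S_1$.

By \cite[Theorem 2.14]{Di}, $T$ commutes with its conjugate under any central element. So $\iota$ acts affinely on $S$, if we identify $S$ with $\Z_k$ by means of $T$. By \cite[Lemma 5.3]{Di}, an affine involution of $\Z_k$ without fixed points is either $i \mapsto i + k/2$ or $i \mapsto j - i$ with $j$ odd. As $\iota$ preserves parity, $\iota = T^{k/2}$ on $S$.

The $2$-group $\G(W)$ fixes a nonzero element under its $\lambda$-action, and such an element is an automorphism of $W$ \cite[Proposition 2.17]{Di}. So $W$ has an automorphism $\varphi$ of order $2$. It commutes with $T$, so $\varphi = T^e$ on $S$ with $e \in \{0,k/2\}$. For $y \in S_a$ and $z \in Z_b$, we thus have $\varphi(y) = \sigma_z^e(y)$. By \eqref{eq:partners},
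\[
\varphi(y) \ast \varphi(z) = T^e(y \ast z) = \varphi(y) \ast z.
\]
So $\varphi$ fixes $Z$ pointwise. Since $S \subseteq Z \ast Z$, we get $\varphi = \id$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
Let $B = \G(X)$, and choose a system of at least two blocks on which $B^{\circ}$ acts primitively. As $B^{\circ}$ is solvable, the number of blocks is a power of a prime $p$, and $B_p$ permutes them transitively. A block stabilizer in $B_p$ lies in a normal subgroup of index $p$. So there are a nonzero homomorphism $\chi: B_p^{\circ} \to \Z_p$ and a map $c: X \to \Z_p$, constant on blocks, with $c(g \cdot x) = c(x) + \chi(g)$ for $g \in B_p$.

Let $\Phi(x)$ be the $p$-component of $\lambda_x$. By \eqref{eq:generation}, $\Phi(X)$ generates $B_p^{\circ}$, so $f = \chi\Phi \neq 0$. In $X_{\Phi}$, we have $c(x \ast y) = c(y) - f(x)$. Hence $T_p = T_{\Phi} \neq \id$. So $k$ is a power of $p$, we have $T_{\Phi} = T$, and Lemma \ref{lem:support} applies to $X_{\Phi}$.

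Suppose that the support $S$ of $T$ is $B_p$-invariant. By Proposition \ref{pro:translation}d), it meets every $B_{p'}$-orbit, so $T$ permutes these orbits transitively. There is more than one of them, since $p \mid n$. Thus $T$ has no fixed points, and $n = k$.

Otherwise, $k = 2$ and $S$ lies in a $B_2$-orbit $W$ of size $4$. Let $O$ be a $B_{2'}$-orbit that meets $S$. Then $n\,|O \cap W| = 4|O|$. If $T(O) \neq O$, then $|O| = 1$ and $n = 4$. If $T(O) = O$, then $|O| - 2$ divides the odd number $|O|$ by Proposition \ref{pro:orbitwise}. So $|O| = 3$, and $S \subseteq O \cap W$ gives $n \in \{4,6\}$. For $n = 6$, there are two blocks, and both are fixed by $B_{2'}$. This is impossible, because $c$ is not constant on $S \subseteq O$.
\end{proof}

\section{Cycle sets of prime-power size with a prescribed diagonal} \label{sec:converse}

Throughout this section, $p$ is a fixed prime.

\begin{thm} \label{thm:main}
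Let $\tau$ be a permutation of $p^v$ points that satisfies
\begin{equation} \label{eq:star}
\delta_{\tau}(\ell) > 0 \ \Longrightarrow \ \delta_{\tau}(p\ell) > 0 \qquad \text{for all $\ell$ prime to $p$.}
\end{equation}
Then $p^m\tau$ is the diagonal of an indecomposable cycle set for some $m \geq 0$ if and only if $\tau_{p'}$ is linear.
\end{thm}

The necessity of the condition is quickly seen. By Theorem \ref{thm:linear}, $p^m\tau_{p'}$ is a linear map of an $\F_p$-vector space. It has at least $p^m$ fixed vectors, so Maschke's theorem splits off a trivial summand $\F_p^m$. A complement has the cycle type of $\tau_{p'}$.

Before proving sufficiency, we draw two consequences.

\begin{cor} \label{cor:limit}
For any permutation $\tau$ of $p^v$ points, the following are equivalent:
\begin{enumerate}[label=\alph*)]
\item There are indecomposable cycle sets of $p$-power size whose diagonals $T^{(i)}$ satisfy $\delta_{T^{(i)}}(\ell) \to \delta_{\tau}(\ell)$ for all $\ell$.
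\item $\tau_{p'}$ is linear.
\end{enumerate}
\end{cor}

\begin{proof}
Assume b). In $p^i\tau$, replace $p$ of the copies by the direct product of $\tau_{p'}$ with a $p$-cycle. The result satisfies \eqref{eq:star} and has $p'$-part $p^i\tau_{p'}$. Theorem \ref{thm:main} now gives a).

Assume a). By Theorem \ref{thm:linear}, the $p'$-parts $\beta_i$ of the $T^{(i)}$ are linear maps. For each $j$, the proportion of points fixed by $\beta_i^j$ is a power of $1/p$, and it converges to the proportion fixed by $\tau_{p'}^j$. In particular, the order of $\beta_i$ eventually divides that of $\tau_{p'}$.

Suppose that an irreducible summand of order $\ell > 1$ has unbounded multiplicity in the $\beta_i$. Then $\ell$ divides every cycle length of $\tau$, and hence $p^v$, which is absurd. So the proportions above are bounded away from $0$, and therefore eventually constant. It follows that, for large $i$, one of $\beta_i$ and $\tau_{p'}$ is a union of copies of the other. Adding or removing a trivial summand gives b).
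\end{proof}

The second consequence is that, up to copies, Theorem \ref{thm:linear} is optimal for every size.

\begin{cor}
Let $\beta$ be a linear permutation of $n$ points whose order is coprime to $n$, and let $\pi = \pi(n)$. Then there are a $\pi$-number $m$ and an indecomposable cycle set with $T_{\pi'} = m\beta$.
\end{cor}

\begin{proof}
Write $\beta$ as a direct product of $\F_p$-linear maps $\beta^{(p)}$, for $p \in \pi$. Apply Theorem \ref{thm:main} to the direct product of $\beta^{(p)}$ with a $p$-cycle, and take the direct product of the resulting cycle sets. The size of each of its orbits is divisible by the size of every factor, so it is indecomposable.
\end{proof}

The construction has two parts. First, we make a brace act on a set on which certain $\lambda$-fixed elements have a prescribed cycle type (Lemma \ref{lem:covering}). To make this action transitive, we need many other elements, over whose diagonal we have no control. Second, we arrange that these other elements affect only a small and exactly known proportion of the points, and contribute only $p$-cycles there (Lemma \ref{lem:switch}).

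The two parts are joined by the following lemma. It is modelled on the composition of Boolean functions, as used in \cite{Am}, and is akin to the asymmetric product of braces \cite{CCS}.

\begin{lem} \label{lem:substitution}
Let $B$ be a brace that acts on a finite set $X$, and by automorphisms on a cycle set $U$. Let $\Phi_u: X \to B$ $(u \in U)$ be intertwiners with
\[
\Phi_{g \cdot u} = \Phi_u, \qquad \Phi_u + \Phi_{u \ast w} = \Phi_w + \Phi_{w \ast u} \qquad (g \in B,\ u,w \in U).
\]
Let $B$ act diagonally on $X \times U$. Let $s_{x,u}$ act as $\sigma_u$ on $\{x\} \times U$ and trivially elsewhere. Then:
\begin{enumerate}[label=\alph*)]
\item The maps $\sigma_{(x,u)} = \Phi_u(x)^{-1}s_{x,u}$ make $X \times U$ a cycle set.
\item The map $(x,u) \mapsto \Phi_u(x)$ extends to a homomorphism $\Gamma(X \times U)^{\circ} \to B^{\circ}$. It sends $m(x,u)$ to $\Phi_u^{(m)}(x) = \sum_{i < m}\Phi_{T^i(u)}(x)$.
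\item $\lambda_{m(x,u)}^{-1} = \Phi_u^{(m)}(x)^{-1}\, s_{x,T^{m-1}(u)} \cdots s_{x,u}$ on $X \times U$. In particular,
\[
T^m(x,u) = \Phi_u^{(m)}(x)^{-1} \cdot (x,T^m(u)).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $g \in B$, we have $g \circ \Phi_w(g^{-1} \cdot y) = g + \Phi_w(y)$ and $s_{g^{-1}\cdot y,g^{-1}\cdot w} = g^{-1}s_{y,w}\,g$. Hence
\begin{equation} \label{eq:substitution}
\sigma_{g^{-1} \cdot (y,w)}\,g^{-1} = (g + \Phi_w(y))^{-1}s_{y,w}.
\end{equation}
Put $w' = u \ast w$ if $x = y$, and $w' = w$ otherwise. Taking $g = \Phi_u(x)$, we obtain
\[
\sigma_{(x,u) \ast (y,w)}\,\sigma_{(x,u)} = (\Phi_u(x) + \Phi_{w'}(y))^{-1}\,s_{y,w'}\,s_{x,u}.
\]
Both $\Phi_u(x) + \Phi_{w'}(y)$ and $s_{y,w'}s_{x,u}$ are symmetric in $(x,u)$ and $(y,w)$. This proves a) and the first statement of b). The rest follows from \eqref{eq:multiple} and \eqref{eq:substitution} by induction on $m$.
\end{proof}

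\begin{lem} \label{lem:switch}
Let $q > 1$ be a power of $p$ and let $e \geq 1$. Put $\eps = (1 - 1/p)^e$ and $A = \Z_p^{e+1}$. Then there are a cycle set $U = U_0 \sqcup U_1 \sqcup U_2$ of $p$-power size and characters $f,g: U \to \Z_q$ with the following properties.
\begin{enumerate}[label=\alph*)]
\item $U_0$ and $U_1$ have densities $1 - \eps$ and $\eps/p$. On both, $T = \id$ and $f = 0$. We have $p \mid g$ on $U_0$ and $p \nmid g$ on $U_1$.
\item $U_2$ is a union of $p$-cycles of $T$. On each of them, $f$ has sum $0$ and $g$ is constant.
\item The pair $(f,g)$ takes the values $(0,0)$, $(0,1)$ and $(1,1)$.
\item $A$ acts on $U$ by automorphisms that preserve $f$ and $g$, and it permutes the $\G(U)$-orbits regularly.
\end{enumerate}
\end{lem}

\begin{proof}
Consider $R = t\F_p[t]/(t^q)$, which is a brace under $r \circ r' = r + r' + rr'$. The abelian group $R^{\circ}$ has exponent $q$, and $t$ has order $q$ in it. So there is a homomorphism $\chi: R^{\circ} \to \Z_q$ with $\chi(t) = 1$.

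Let $R^{\circ}$ act regularly on $R$, and make $R$ a cycle set by means of the intertwiner $\Phi(r) = \lambda_r(t) = (1+r)t$. The image of $\Phi$ spans $R$, so this cycle set is indecomposable by \eqref{eq:generation}. By Proposition \ref{pro:translation}, its diagonal $T_R$ is a product of $p$-cycles without fixed points. The subgroup $p\Gamma(R)$ lies in the socle and in the kernel of the character $f = \chi\Phi$.

Let $\Sigma = \Z_p \times \Z_q$ be the cycle set with
\[
(i,s) \ast (i',s') = \begin{cases} (i',s'+1) & i \neq i', \\ (i',s') & i = i'. \end{cases}
\]
Its diagonal is trivial, and $(i,s) \mapsto s$ is a character.

Suppose that $Y$ is a cycle set with $q\Gamma(Y) \subseteq \Soc(\Gamma(Y))$. Apply Lemma \ref{lem:substitution} to $B = \Gamma(Y)/q\Gamma(Y)$, acting trivially on $\Sigma$, and to $\Phi_{(i,s)}(y) = sy$. This gives a cycle set $Y' = Y \times \Sigma$ with
\[
T(y,i,s) = (T^s(y),i,s) \qquad \text{and} \qquad q\Gamma(Y') \subseteq \Soc(\Gamma(Y')).
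\]
A character $h$ of $Y$ that vanishes on $q\Gamma(Y)$ induces one of $Y'$, with $h(m(y,i,s)) = h(msy)$ for all $m \geq 0$. The $\G(Y')$-orbits are the sets $O \times \{i\} \times \Z_q$, where $O$ is a $\G(Y)$-orbit. Indeed, $\sigma_{(y,i,0)}$ acts as $\sigma_{(i,0)}$ on $\{y\} \times \Sigma$, and $\sigma_{(y,i,1)}$ induces $\sigma_y$ on $Y$. Automorphisms of $Y$ and translations of $i$ give automorphisms of $Y'$.

Perform this step once, starting from $R$. On the result, introduce the constant character $g = 1 \in \Z_q$. Then perform the step $e$ more times. We obtain a cycle set $U$ with elements $u = (r,i_0,s_0,\dots,i_e,s_e)$. Its diagonal applies $T_R^{s_0 \cdots s_e}$ to $r$ and fixes the other coordinates. Furthermore,
\[
f(u) = \chi(s_0 \cdots s_e\,\Phi(r)), \qquad g(u) = s_1 \cdots s_e, \qquad f(pu) = 0.
\]
Let $U_0$ be given by $p \mid s_1 \cdots s_e$, let $U_2$ be given by $p \nmid s_0 \cdots s_e$, and let $U_1$ be the rest. Let $A$ translate $(i_0,\dots,i_e)$. All statements can now be read off, using \eqref{eq:multiple} for b).
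\end{proof}

For the other part of the construction, fix the following data:
\begin{itemize}
\item finite $\F_p$-vector spaces $V$ and $A$, and $\beta \in \mathrm{GL}(V)$ of order prime to $p$;
\item a finite abelian $p$-group $C$, and $\beta$-invariant maps $\theta_1,\theta_2: V \to C$ whose values generate $C$.
\end{itemize}
Let $\Delta = \gen{\alpha_1} \times \gen{\alpha_2} \times \gen{\beta}$, where $\alpha_1,\alpha_2$ have infinite order. This group acts on $\Omega = V \times C$ by
\[
\alpha_i(w,c) = (w,c + \theta_i(w)), \qquad \beta(w,c) = (\beta w,c).
\]
If $\Delta$ acts by automorphisms on a cycle set $Y$, we form the braces
\[
E(Y) = \Gamma(Y) \rtimes \Delta \qquad \text{and} \qquad \Pi(Y) = \Gamma(Y) \rtimes \gen{\alpha_1,\alpha_2}.
\]

\begin{lem} \label{lem:covering}
There is a cycle set $Y$ of $p$-power size, with an action of $\Delta$ by automorphisms, such that:
\begin{enumerate}[label=\alph*)]
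\item the action of $\Delta$ on $\Omega$ extends to $E(Y)$;
\item $\Pi(Y)$ acts as a transitive $p$-group on $Y$, and also on $\Omega$;
\item there is a surjective $\Delta$-invariant character $a: Y \to A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta$ act on $V \oplus A$ through the action of $\beta$ on $V$. Call a cycle set $Y$ with a $\Delta$-action by automorphisms \emph{admissible} if $\Pi(Y)$ acts on it as a transitive $p$-group, $\beta$ has a fixed point in it, and it carries a surjective $\Delta$-equivariant character $(\nu,a): Y \to V \oplus A$. We start with one admissible cycle set. We then remove the obstruction to a) by passing to coverings, in the sense of Rump \cite{Ru20}.

\emph{Step 1: an admissible cycle set.} Let $Y = (V \oplus A) \otimes \F_p[t]/(t^p - 1)$ and $\partial = d/dt$. Put
\[
x \ast y = t^{-1}x + (1 + \partial)y.
\]
Equation \eqref{eq:cycloid} amounts to the operator identity $\partial t^{-1} - t^{-1}\partial = -t^{-2}$. So $Y$ is a cycle set, of the affine latin kind studied in \cite{BKSV}. Its permutation group consists of all translations and the powers of $1 + \partial$, together with their products. This is a transitive $p$-group. Write $x = \sum_{i<p} x_it^i$. Then $x_0 + (x \ast y)_0 = x_0 + x_1 + y_0 + y_1$, so $x \mapsto x_0$ is a character. With the action of $\Delta$ on the coefficients, $Y$ is admissible.

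\emph{Step 2: coverings.} Let $Y$ be admissible, let $\beta(y_0) = y_0$, and put $\Pi = \Pi(Y)$. As $\Pi/\Soc(\Pi)$ is a finite $p$-group, $p^m\Pi$ lies in the socle for large $m$. The group $E(Y) = \Pi \rtimes \gen{\beta}$ acts on $Y' = \Pi/p^m\Pi$, with $\Pi$ acting by left multiplication. The map $Y' \to Y$, $\gamma \mapsto \gamma \cdot y_0$, is equivariant. It is therefore an intertwiner to $\Gamma(Y)$, and it makes $Y'$ a cycle set on which $\Delta$ acts by automorphisms. The action of $E(Y')$ on $Y'$ factors through the surjection $E(Y') \to E(Y)$. So $Y'$ is admissible, with the character pulled back from $Y$. We claim:
\begin{itemize}
\item[($\dagger$)] Let $k \geq 1$, and let $N$ be the kernel of a homomorphism from $\Pi^{\circ}$ to a finite $p$-group. If $m$ is large, then $\gamma^{k!} \in p^m\Pi$ implies $\gamma \in N$.
\end{itemize}
Since $+$ and $\circ$ agree on the socle, $N$ contains some $p^{m_0}\Pi$. If ($\dagger$) fails, compactness gives a nontrivial element of finite order in the pro-$p$ group $\varprojlim\, (\Pi/p^m\Pi)^{\circ}$, and hence an element $\gamma$ of order $p$. Then $\lambda_{\gamma}^p = \id$ and $0 = \gamma^p = \sum_{i < p}\lambda_{\gamma}^i(\gamma)$. Now $\lambda_{\gamma}$ permutes the $p$-adic basis $Y \cup \{\alpha_1,\alpha_2\}$, so the coordinates of $\gamma$ have sum $0$ on each of its cycles. Thus $\gamma = b - \lambda_{\gamma}(b)$ for some $b$. This says that $\gamma \circ b = b$, a contradiction.

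\emph{Step 3: the obstruction.} Let $Y$ be admissible and $E = E(Y)$. This group acts affinely on $V$: an element $\gamma \in \Gamma(Y)$ translates by $\nu(\gamma)$, and $\Delta$ acts as before. So $E$ acts on the group $M = C^V$ of maps $V \to C$. It also acts affinely on $\Gamma(Y)^+ = \Z^Y$, with $\Gamma(Y)$ acting by left multiplication and $\Delta$ by automorphisms. Hence it acts on the functions $F: \Z^Y \to M$ by $(\gamma F)(b) = \gamma \cdot F(\gamma^{-1} \cdot b)$.

The functions $\Theta_i(b) = b \cdot \theta_i$ are fixed by $E$, because $\theta_i$ is fixed by $\Delta$. Let $n_i: E \to \Z$ be the exponent of $\alpha_i$. Then
\[
\zeta(\gamma) = n_1(\gamma)\Theta_1 + n_2(\gamma)\Theta_2
\]
is a $1$-cocycle, and its formation commutes with pull-back to the coverings of Step 2. We show that, after finitely many coverings, $\zeta$ is cohomologous to a cocycle whose values are constant functions.

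Let $P_k$ be the module of functions $\Z^Y \to M$ all of whose $(k+1)$-fold finite differences vanish. The $\Theta_i$ are periodic modulo a power of $p$, and $M$ is a finite $p$-group. So they lie in some $P_k$, because the augmentation ideal of a finite $p$-group over $\Z_{p^c}$ is nilpotent. Let $Y^{(k)}$ be the set of $k$-element multisets on $Y$. Taking $k$-fold differences along basis vectors identifies $P_k/P_{k-1}$ with the module of all maps $Y^{(k)} \to M$; products of binomial coefficients show surjectivity. This identification is $E$-equivariant and compatible with pull-back.

Suppose that $\zeta$ is cohomologous to a cocycle with values in $P_k$, where $k \geq 1$. Let $\bar\zeta$ be the image of that cocycle modulo $P_{k-1}$. Let $N$ consist of those $\gamma \in \Pi(Y)$ that act trivially on $Y$ and $M$ and satisfy $\bar\zeta(\gamma) = 0$. This is the kernel of a homomorphism to a finite $p$-group. Choose $m$ as in ($\dagger$), and form the covering $Y'$.

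Let $E' \leq E(Y')$ be the stabilizer of a multiset in $Y'^{(k)}$. If $\gamma \in E' \cap \Pi(Y')$, then $\gamma^{k!}$ fixes a point of $Y'$, so its image in $\Pi(Y)$ lies in $p^m\Pi(Y)$. By ($\dagger$), the image of $\gamma$ lies in $N$. Hence the pull-back of $\bar\zeta$ vanishes on $E' \cap \Pi(Y')$, which has index prime to $p$ in $E'$.

Restriction to a subgroup of index prime to $p$ is injective on $H^1(E',M)$. By Shapiro's lemma, $H^1(E(Y'),P_k/P_{k-1})$ is the product of the groups $H^1(E',M)$, one for each orbit of multisets; see \cite[Chapter III]{Br} for both facts. So the pull-back of $\bar\zeta$ is a coboundary. Over $Y'$, the cocycle $\zeta$ is therefore cohomologous to one with values in $P_{k-1}$. By induction, we arrive at $P_0 = M$.

\emph{Step 4: the action on $\Omega$.} We now have an admissible $Y$ and a function $F$ such that $\kappa(\gamma) = \zeta(\gamma) + \gamma F - F$ is constant for every $\gamma \in E(Y)$. Subtracting a constant from $F$, we may assume that $F(0) = 0$. As $\Delta$ fixes $0$, evaluation at $0$ gives $\kappa(\alpha_i) = \theta_i$ and $\kappa(\beta) = 0$. Hence
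\[
\gamma \cdot (w,c) = \big(\gamma \cdot w,\ c + \kappa(\gamma)(\gamma \cdot w)\big)
\]
is an action of $E(Y)$ on $\Omega$ that extends the action of $\Delta$. Here $\Pi(Y)$ acts through the $p$-group $C^V \rtimes V$, and it is transitive on $V$. The conjugates of the $\alpha_i$ translate a given fibre $\{w\} \times C$ by all values of the $\theta_i$. So $\Pi(Y)$ is transitive on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to prove sufficiency. Let $\tau_{p'}$ be linear and write $\delta = \delta_{\tau}$. In this proof, $\ell$ always denotes an integer prime to $p$. Note that $\delta(p^i\ell) \in \ell\,\Z[1/p]$.

\emph{Step 1: choice of the data.} By \eqref{eq:star}, we can choose $e \geq 1$ so large that $\eps = (1 - 1/p)^e$ satisfies
\[
(1 - \eps)\big(\delta(\ell) + \delta(p\ell)\big) \geq \delta(\ell) \qquad \text{for all } \ell.
\]
Put $A = \Z_p^{e+1}$. For each $\ell$, choose $r_{\ell},s_{\ell} \geq 0$ in $\ell\,\Z[1/p]$ with
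\begin{equation} \label{eq:weights}
(1 - \eps + \eps/p)\,r_{\ell} + (1 - \eps)\,s_{\ell} = \delta(\ell).
\end{equation}
If $\delta(\ell) = 0$, take both to be $0$. Otherwise, observe that the two coefficients generate the unit ideal of $\Z[1/p]$. So the solutions in $\ell\,\Z[1/p]$ are dense in the line of real solutions, and this line meets the open positive quadrant. By the choice of $\eps$, we have $r_{\ell} + s_{\ell} \leq \delta(\ell) + \delta(p\ell)$.

Let $\beta \in \mathrm{GL}(V)$ have the cycle type of $p^m\tau_{p'}$. The points on $\beta$-cycles of length $\ell$ have density $\sum_i\delta(p^i\ell)$ in $V$. If $m$ is large, we can distribute these cycles into classes with the following densities in $V$, and prescribe on each class the orders of $\theta_1$ and $\theta_2$:
\[
\begin{array}{c|c|c|c|c}
\text{density} & r_{\ell} & s_{\ell} & \delta(\ell) + \delta(p\ell) - r_{\ell} - s_{\ell} & \delta(p^i\ell),\ i \geq 2 \\ \hline
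\text{order of } \theta_1 & 1 & 1 & p & p^i \\
\text{order of } \theta_2 & 1 & p & 1 & 1
\end{array}
\]
Choose such maps $\theta_1,\theta_2: V \to \mathbb{Q}/\Z$, constant on each class, and let $C$ be generated by their values.

\emph{Step 2: the cycle set.} Let $Y$ and $a$ be given by Lemma \ref{lem:covering}, and extend $a$ to $E(Y)^{\circ}$ by $a(\Delta) = 0$. Choose a power $q \geq p^2$ of $p$ such that $q\Pi(Y)$ lies in the socle of $E(Y)$, acts trivially on $\Omega$, and is killed by $a$. Then $D = E(Y)/q\Pi(Y)$ is a finite brace that acts transitively on $\Omega$ and on $Y$.

Put $J = \Z_{p^2}$ and $B = D^J \rtimes J$, where $J$ shifts the coordinates. For $d \in D$, let $d_{[j]} \in D^J$ have entry $d$ at position $j$ and $0$ elsewhere. Let $B$ act on $X = J \times \Omega \times Y$, where $J$ translates the first coordinate and $b \in D^J$ acts by
\[
b \cdot (j,\omega,y) = (j,\ b_j \cdot \omega,\ b_{j+1} \cdot y).
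\]
The elements of $\Delta$ are fixed under the $\lambda$-action of $D$. So the following maps of $x = (j,\omega,y)$ are intertwiners, where $1_J$ is the generator $1$ of $J$:
\[
\xi(x) = (\alpha_1\beta)_{[j]}, \qquad \xi'(x) = (\alpha_2)_{[j]}, \qquad \eta(x) = y_{[j+1]} + 1_J.
\]
We have $q\xi' = q\eta = 0$.

Let $U,f,g$ be given by Lemma \ref{lem:switch} for our values of $q$ and $e$. Let $B$ act on $U$ through the homomorphism $B^{\circ} \to A$, $(b,s) \mapsto \sum_j a(b_j)$. Then Lemma \ref{lem:substitution} applies to
\[
\Phi_u = \xi + g(u)\,\xi' + f(u)\,\eta.
\]
It yields a cycle set $X \times U$, whose size is a power of $p$ and a multiple of $|V|$.

\emph{Step 3: its diagonal.} Let $x = (j,\omega,y)$ with $\omega = (w,c)$, and let $\ell$ be the length of the $\beta$-cycle of $w$. Suppose that $T^k(x,u) = (x,u)$. By Lemma \ref{lem:substitution}c), $T^k(u)$ lies in the $A$-orbit of $u$. It also lies in the $\G(U)$-orbit of $u$, so $T^k(u) = u$ by Lemma \ref{lem:switch}d).

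Whenever $T^k(u) = u$, parts a) and b) of Lemma \ref{lem:switch} give
\[
\Phi_u^{(k)}(x) = \big((\alpha_1\alpha_2^{g(u)}\beta)^k\big)_{[j]}.
\]
This element changes only the coordinate $\omega$ of $(x,u)$. So the $T$-cycle of $(x,u)$ has length $\ell p^i$, where $p^i$ is the larger of two numbers: the length of the $T$-cycle of $u$, and the order of $\theta_1(w) + g(u)\theta_2(w)$.

For $i \geq 2$, this length occurs exactly when $\theta_1(w)$ has order $p^i$, which has density $\delta(p^i\ell)$. We have $i = 0$ exactly when $u \in U_0$ and $\theta_1(w) = 0$, or $u \in U_1$ and $\theta_1(w) = \theta_2(w) = 0$. By \eqref{eq:weights}, this has density
\[
(1 - \eps)(r_{\ell} + s_{\ell}) + (\eps/p)\,r_{\ell} = \delta(\ell).
\]
The remaining case $i = 1$ must then have density $\delta(p\ell)$. So $\delta_T = \delta_{\tau}$, and $T$ is a disjoint union of copies of $\tau$, whose number is a power of $p$.

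\emph{Step 4: indecomposability.} Given $x = (j,\omega,y)$, choose $x' = (j,\omega',y)$ with $\omega' \neq \omega$. Then $\Phi_u(x') = \Phi_u(x)$, so
\[
\sigma_{(x',u)}^{-1}\,\sigma_{(x,u)} = s_{x',u}^{-1}\,s_{x,u}.
\]
This permutation acts as $\sigma_u$ on $\{x\} \times U$. Hence each set $\{x\} \times O$, where $O$ is a $\G(U)$-orbit, lies in a single orbit of $\G(X \times U)$. These sets are indexed by $X \times A$, and $\sigma_{(x,u)}$ permutes them as $\Phi_u(x)^{-1}$ does. So it suffices to show that the group $B'$ generated by all $\Phi_u(x)$ is transitive on $X \times A$.

By \eqref{eq:generation}, $B'$ is the additive span of these elements. By Lemma \ref{lem:switch}c), it contains all $\xi(x)$, $\xi'(x)$ and $\eta(x)$. It thus contains $(\alpha_1)_{[j]}$ and $\beta_{[j]}$, whose orders are coprime. Let $\deg: D \to J$ be the sum of the $Y$-coordinates. Then $B'$ contains every $(b,s)$ with $s = \sum_j\deg(b_j)$.

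In particular, $B'$ is transitive on the coordinate $j$. Now fix $j$. We can move $\omega$ and $y$ arbitrarily by choosing $b_j$ and $b_{j+1}$. The homomorphism $(\deg,a): D^{\circ} \to J \times A$ is surjective, because $a(Y) = A$. So we can choose $b_{j+2}$ such that the total degree is $0$ and $\sum_i a(b_i)$ is any given element of $A$. This proves transitivity, and the theorem.
\end{proof}

\section{Some problems} \label{sec:problems}

Our results do not list the diagonals of a given size, and the number of copies in Theorem \ref{thm:main} is very large. Even up to copies, two cases remain open.

\begin{problem}
Let $\tau$ be a permutation of $p^v$ points such that $\tau_{p'}$ is linear and $\tau_p \neq \id$. Does the conclusion of Theorem \ref{thm:main} hold without condition \eqref{eq:star}?
\end{problem}

The first case is that of a permutation with cycle lengths $1$ and $p^2$. By Corollary \ref{cor:limit}, an obstruction would have to disappear under arbitrarily small perturbations, as the one in Rump's theorem does.

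\begin{problem}
Find the analogue of Corollary \ref{cor:limit} for sizes with several prime divisors.
\end{problem}

Here the condition of Theorem \ref{thm:linear} is not sufficient. For example, by Corollary \ref{cor:independence}, the diagonal of an indecomposable cycle set with cycle lengths $1$ and $6$ moves at least a quarter of the points.

\begin{problem}
Does Theorem \ref{thm:cycle} hold for all $k > 1$?
\end{problem}

In a counterexample, $k$ would have the form $p^a - p^b$ for every prime $p \mid n$. Indeed, as in the proof of Theorem \ref{thm:cycle}, the support of $T$ is not $\G(X)_p$-invariant. So it lies in a $T$-invariant $\G(X)_p$-orbit, on which $T_{p'}$ is linear by Proposition \ref{pro:orbitwise}.

\end{document}
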